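# A Synthesis Algorithm for Reversible Circuits with Optimal Leading Constants

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper presents a deterministic algorithm that realizes any reversible specification of size $n$, without extra lines, using $(1/\log_2 3+o(1))2^n\approx0.631\cdot2^n$ mixed-polarity Toffoli gates. With positive controls only, it uses $(1+o(1))2^n$ gates. With NOT, CNOT and two-control Toffoli gates, it realizes any even specification using $(1/2+o(1))n2^n/\log_2 n$ gates, where the constant was previously known to lie between $1/3$ and $48$. Matching lower bounds show that all three constants are optimal, both in the worst case and for almost all specifications. The running time is subquadratic in the size of the truth table.

## 1. INTRODUCTION

A reversible specification of size $n$ is a permutation of $\{0,1\}^n$. Such specifications are studied because erasing information dissipates energy [1], [2], and because they describe the classical parts of quantum algorithms.

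The synthesis problem asks for a short cascade of gates realizing a given specification. Saeedi, Sedighi and Saheb Zamani [3] proposed an algorithm that builds such a cascade directly from the truth table instead of searching among circuits. Their main theorem states that the algorithm converges, but it does not bound the number of gates in terms of $n$. Later algorithms have such bounds, but these exceed the known lower bounds by at least a constant factor.

We give a direct algorithm whose gate count is within a factor $1+o(1)$ of the minimum for almost every specification. It covers the library of [3] and the two other standard Toffoli libraries. Section 2 fixes the model and Section 3 reviews earlier bounds. Section 4 describes the algorithm and proves its guarantees. Section 5 proves optimality and compares the bounds, and Section 6 concludes.

## 2. BASIC CONCEPTS

Every circuit below has exactly $n$ lines. Logarithms are binary, vectors are over $\mathbb F_2$, and $n$ is assumed to be sufficiently large.

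**Definition 1:** A *Toffoli gate* (a CNOT-based gate in [3]) inverts its target line when all its positive controls are 1 and all its negative controls are 0. It is then said to *fire*. We consider three libraries.

- MPMCT contains all $n3^{n-1}$ Toffoli gates. This is the library used in [3].
- MCT contains the $n2^{n-1}$ gates without negative controls.
- $\mathrm{MCT}_c$, for fixed $c\ge2$, contains the MCT gates with at most $c$ controls. The library $\mathrm{MCT}_2$ is called NCT.

All $\mathrm{MCT}_c$ gates are even permutations, so only even specifications are *admissible* for that library. Every specification is admissible for the other two. We attach two quantities to each library, of which $b$ will be the number of truth-table bits written per gate.

| Library | $b$ | $\varepsilon$ |
|---|---|---|
| MPMCT | $n\log3$ | $(\log n)/n$ |
| MCT | $n$ | $(\log n)/n$ |
| $\mathrm{MCT}_c$ | $c\log n$ | $(\log\log n)/\log n$ |

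**Definition 2:** Let $t$ be one line and let $x$ be the vector of the other $N=n-1$ lines. For a Boolean function $f$, the *single-target gate* $T_f$ maps $(x,t)$ to $(x,t\oplus f(x))$.

Two standard facts are used.

- **(F1)** By Gaussian elimination, an affine bijection on $k$ lines can be realized with $O(k^2)$ NOT and CNOT gates.
- **(F2)** A Toffoli gate with $k\ge1$ controls that leaves some line unused can be realized with $O(k)$ NCT gates. The unused line may hold any value and is restored [4, Section 7]. Each negative control costs two additional NOT gates.

The next section summarizes what is known about these libraries.

## 3. PREVIOUS WORK

The transformation-based algorithm of [5] uses at most $(n-1)2^n+1$ gates. In [6], every specification was decomposed into $2n-1$ single-target gates, in the manner of a Beneš network [7]. The authors of [8] derived from this the bounds $(2n-1)(3\cdot2^{n-3}-2)$ for MCT and $29(2n-1)2^{n-8}$ for MPMCT. Counting gives lower bounds of order $2^n$ for both libraries [9].

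A single-target gate can be mapped to one MPMCT gate per term of an exclusive sum of products (ESOP). Kirichenko [10] showed that $O(2^n\log n/n)$ terms suffice. His method starts from a covering of the cube, and the covering codes of [11] remove the logarithm. We therefore regard the order $O(2^n)$ as known for MPMCT. Section 5 shows that this route cannot reach the optimal constant.

For NCT, the lower bound $\Omega(n2^n/\log n)$ was proved in [12]. Zakablukov [13] placed the worst case between $1/3-o(1)$ and $48+o(1)$ times $n2^n/\log n$, and the same order was obtained in [14]. These results also give the best asymptotic bound for MCT that we know of. Trade-offs with extra lines were recently studied in [15].

Several earlier ideas enter our construction. We start from the decomposition of [6]. Conjugation is used in [13], [14] to move minterms to a place where one gate handles many of them. Tabulating short patterns and grouping similar rows of a truth table go back to Lupanov [16]; see [17] for computation with limited memory. Our workshop is related to conditionally clean ancillas [15], [18]. We also use greedy covering [19], a family of codes of the Wozencraft type [20], and the Cartier–Foata normal form [21].

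The main new step, given in the next section, makes a single gate write almost as many arbitrary bits as are needed to name that gate.

## 4. SYNTHESIS ALGORITHM

The algorithm treats one single-target gate at a time. Parts of its truth table are moved into a small subcube, written there, and moved back. Unwanted effects are confined to that subcube and are corrected afterwards.

**Lemma 1 [6]:** Every specification $F$ is a cascade of $2n-1$ single-target gates, whose truth tables can be found in time $2^nn^{O(1)}$.

*Proof:* For each input $v$, draw an edge from the last $n-1$ bits of $v$ to the last $n-1$ bits of $F(v)$. This gives a 2-regular bipartite multigraph. Color the edges of each cycle alternately 0 and 1. One single-target gate replaces the first input bit by the color, and another replaces the color by the first output bit. The permutation between them preserves the first line. Apply the argument to its two halves and merge corresponding gates. For $n=1$, one gate suffices. □

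**Lemma 2:** Each of the following has an NCT circuit with $O(n^2)$ gates.

(a) The permutation that exchanges $(\varphi(a),t)$ with $(\psi(a),t)$ for all $a,t$ and fixes all other points. Here $\varphi,\psi:\mathbb F_2^d\to\mathbb F_2^N$ are injective affine maps with disjoint images.

(b) The gate $T_f$, where $f$ is 1 at exactly two points.

(c) Any 3-cycle on $\mathbb F_2^n$.

*Proof:* (Case a): The images are disjoint affine subspaces, so some affine function is 0 on the first and 1 on the second. By (F1), make this function the first coordinate of $x$. An affine bijection of the other $N-1$ lines then brings $\varphi(a)$ to $(0,a,0,\dots,0)$. A second one, with the first line added as a control to each gate, brings $\psi(a)$ to $(1,a,0,\dots,0)$. Invert the first line when the last $N-1-d$ lines are 0, and undo the preparation. The central gate does not use $t$, so (F2) applies.

(Case b): By (F1), move the two points to $1\dots10$ and $1\dots11$. Invert $t$ with the first $N-1$ lines as controls, using (F2), and move the points back.

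(Case c): Three distinct points of $\mathbb F_2^n$ are affinely independent. By (F1), it therefore suffices to realize one 3-cycle. Name the lines $v_1,\dots,v_n$. Let $\sigma$ add $v_2$ to $v_1$, and let $\omega$ be $\sigma$ followed by adding $v_1$ to $v_2$. Then $\omega$ cycles the three nonzero values of $(v_1,v_2)$, and $\sigma\omega^{-1}\sigma=\omega$.

Let $\Sigma$ be $\sigma$ controlled by $v_3$, and let $\Omega$ be $\omega$ controlled by $v_4,\dots,v_n$. The product $\Omega\Sigma\Omega^{-1}\Sigma$ acts as $\omega^2$ when $v_3=\dots=v_n=1$, and as the identity otherwise. It is thus a 3-cycle. The two gates of $\Omega$ do not use $v_3$, so (F2) applies. □

Now fix a gate $T_f$ and put $h=\lceil\log n\rceil$. Split $x$ into $4h$ *flag* lines, followed by $h+1$ *tag* lines and $M=N-5h-1$ *work* lines $y$. Parameters $d\le M$ and $B\le2n$ will be chosen later.

**Definition 3:** The *workshop* $W$ is the set of $x$ whose flags are all 1, so $|W|\le2^N/n^4$. A *page* consists of the $2^d$ points sharing their first $N-d$ coordinates. The last $d$ coordinates of a point are its *address*.

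The pages outside $W$ are grouped into *books* of $B$ pages. The last book is filled up with dummy pages on which $f=0$. *Row* $a$ of a book is the word $D(a)\in\{0,1\}^B$, where $D_p(a)$ is the value of $f$ at address $a$ of page $p$.

**Definition 4:** A *pass* for a book consists of

- a set $P\subseteq\{1,\dots,B\}$;
- an injective affine map $\varphi_p:\mathbb F_2^d\to\mathbb F_2^M$ for each $p\in P$;
- a circuit $K$ realizing a gate $T_g$, where $g=0$ outside $W$ and $g=\gamma(y)$ on $W$ for some function $\gamma$.

The pass *writes* a set $A$ of rows if $D_p(a)=0$ whenever $p\notin P$ and $a\in A$, and if for every $p\in P$

$$\gamma(\varphi_p(a))=\begin{cases}D_p(a),&a\in A,\\0,&a\notin A.\end{cases}\tag{1}$$

**Lemma 3:** A pass that writes $A$ yields a circuit with $|K|+O(n^3)$ gates for a gate $T_{g'}$. Outside $W$, the function $g'$ equals $f$ at the points of the book with addresses in $A$, and it is 0 at all other points.

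*Proof:* For each non-dummy page $p\in P$, exchange its point of address $a$ with the *slot* $(1\dots1,\langle p\rangle,\varphi_p(a))\in W$. Here the tag $\langle p\rangle$ is the binary code of $p-1$. Different pages have different tags, so these exchanges form an involution $U$. By Lemma 2(a), $U$ needs $O(Bn^2)=O(n^3)$ gates.

The cascade $UKU$ realizes $T_{g\circ U}$. If $x\notin W$ is fixed by $U$, then $g(Ux)=0$. If it is moved by $U$, then $g(Ux)$ is given by (1). □

For MPMCT, one gate will write a whole row. Its control polarities will select the address, and its set of unused lines will carry part of the row. The rest of the row will determine the pass in which the gate is placed. The next two lemmas keep the number of passes small.

**Definition 5:** Fix positive integers $u$ and $\beta$. A *template* is a word in $\{0,1,*\}^\beta$ with at most $3u$ stars. It *covers* a binary word if the word agrees with it outside the stars and has at most $u$ ones at the stars.

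**Lemma 4:** If $2\beta\ge9u+1$, then $\{0,1\}^\beta$ is covered by at most $(\beta+1)^22^\beta/\binom{3u}{u}$ templates. They can be found in time $12^\beta\beta^{O(1)}$.

*Proof:* Consider the words with $w$ ones and $z=\beta-w$ zeros. Put $i=\min(w,u)$ and $j=\min(z,2u)$. A template with $i+j$ stars and $w-i$ ones covers exactly $\binom{i+j}{i}$ of these words. By symmetry, a uniformly random template of this kind covers each of them with probability $1/R$, where

$$R=\binom\beta w\Big/\binom{i+j}{i}\ge1 .$$

Hence some template covers at least a fraction $1/R$ of any set of such words. Since $2^\beta\exp(-\beta)<1$, greedy selection covers them all within $\lceil\beta R\rceil\le(\beta+1)R$ steps. It takes at most $2^\beta$ steps, each with at most $3^\beta2^\beta$ comparisons.

There are $\beta+1$ weights, so it remains to prove $R\le2^\beta/\binom{3u}{u}$. This is immediate if $w\ge u$ and $z\ge2u$.

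If $w<u$, then $i=w$ and $j=2u$, and

$$R=\frac{\binom{\beta+2u}{2u+w}}{\binom{\beta+2u}{2u}}\le\frac{2^{\beta+2u}}{\binom{\beta+2u}{2u}},\qquad
\frac{\binom{\beta+2u}{2u}}{\binom{3u}{u}}=\prod_{l=1}^{2u}\frac{\beta+l}{u+l}\ge2^{2u}.$$

The last inequality holds factor by factor, because $\beta\ge4u$.

If $z<2u$, then $i=u$ and $j=z$, and

$$R=\frac{\binom{\beta+u}{u+z}}{\binom{\beta+u}{u}}\le\frac{2^{\beta+u}}{\binom{\beta+u}{u}},\qquad
\frac{\binom{\beta+u}{u}}{\binom{3u}{u}}=\prod_{l=1}^{u}\frac{\beta+l}{2u+l}\ge2^{u}.$$

Here the last step is Jensen's inequality. The function $\log\frac{\beta+l}{2u+l}$ is convex in $l$, and it is at least 1 at $l=(u+1)/2$ because $2\beta\ge9u+1$. □

**Definition 6:** A linear map $E:\mathbb F_2^\delta\to\mathbb F_2^{3u}$ *protects* a set $S$ of coordinates if $E(a)$ has at least two ones outside $S$ for every $a\ne0$. Such a map is injective.

**Lemma 5:** Let $1\le\delta\le2u-\log(3u+1)-1$. There is a list of at most $3u$ linear maps such that every set $S$ with $|S|\le u$ is protected by one of them. It can be found in time $2^{8u}u^{O(1)}$.

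*Proof:* Identify $\mathbb F_2^{3u}$ with the field of order $2^{3u}$, and $\mathbb F_2^\delta$ with a subspace of it. Let $E_\theta(a)=\theta a$. For $a\neq0$ and uniformly random $\theta$, this vector is uniform.

At most $(3u+1)2^u$ vectors have fewer than two ones outside $S$. Thus $E_\theta$ fails to protect $S$ with probability at most $2^\delta(3u+1)2^{-2u}\le1/2$. Some $\theta$ therefore protects at least half of any collection of such sets. There are fewer than $2^{3u}$ sets, so $3u$ greedy steps suffice. Each step examines at most $2^{8u}$ triples $(\theta,S,a)$. □

**Lemma 6:** For each library, there are parameters $d\le2n/3$ and $B\le2n$ with the following property. The rows of any book can be partitioned into sets, each written by one pass, so that the circuits of Lemma 3 have at most $(1+O(\varepsilon))B2^d/b$ gates in total.

*Proof:* (Case a, MPMCT): Put

$$u=\lfloor M/18\rfloor,\quad\beta=\lfloor3u\log3\rfloor-6h-1,\quad\delta=2u-h-1,\quad B=6\beta,\quad d=6\delta .$$

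Since $6\log3>9$, Lemmas 4 and 5 apply for large $n$. The largest term in the binomial expansion of $(1+2)^{3u}$ is $\binom{3u}{u}2^{2u}$, so this term is at least $27^u/(3u+1)$. Also $\beta+1$ and $3u+1$ are at most $2^h$. The number of pairs consisting of a template from Lemma 4 and a map from Lemma 5 is therefore at most

$$2^{4h}\,2^{\beta+2u}/27^u\le2^{2u-2h-1}=2^{\delta-h}.\tag{2}$$

Reserve six blocks of $3u$ work lines. Split each row into six words of length $\beta$, and each address into six parts $a_1,\dots,a_6$ of length $\delta$. The split into blocks serves only to keep the two lists quick to compute.

For a row $a$ and each $k=1,\dots,6$, make the following choices.

1. Take the first listed template $\tau^k$ covering the $k$th word of $D(a)$. Associate its $j$th star with the $j$th line of block $k$.
2. Let $S_k$ be the set of lines whose stars carry a 1 in $D(a)$. Then $|S_k|\le u$.
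3. Take the first listed map $E_k$ protecting $S_k$.

Put $S(a)=S_1\cup\dots\cup S_6$, and call $(\tau^k,E_k)_{k\le6}$ the *type* of the row. By (2), there are at most $2^{d-6h}$ types. We construct one pass for the set $A$ of all rows of a given type.

Let $\tau\in\{0,1,*\}^B$ be the concatenation of its templates. If $\tau_p=*$, let $\ell(p)$ be the associated line and $e_{\ell(p)}$ the corresponding unit vector. Let $E(a)=(E_1(a_1),\dots,E_6(a_6))$, extended by zeros on the remaining work lines. Set $P=\{p:\tau_p\ne0\}$ and

$$\varphi_p(a)=E(a)\oplus o_p,\qquad o_p=\begin{cases}0,&\tau_p=1,\\ e_{\ell(p)},&\tau_p=*.\end{cases}$$

The circuit $K$ has one gate $G_a$ for each $a\in A$. This gate has target $t$ and positive controls on the flags. On every block line $\ell\notin S(a)$, it has a control requiring $y_\ell=E(a)_\ell$.

For any address $a'$, the gate $G_a$ fires at the slot of $(p,a')$ exactly when $E(a\oplus a')\oplus o_p$ vanishes outside $S(a)$.

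- If $a'\ne a$, then $a'_k\ne a_k$ for some $k$. Since $E_k$ protects $S_k$, the vector $E(a\oplus a')$ has at least two ones outside $S(a)$. The vector $o_p$ cancels at most one of them, so the gate does not fire.
- If $a'=a$, the gate fires exactly when $\tau_p=1$, or when $\tau_p=*$ and $\ell(p)\in S(a)$. This is the condition $D_p(a)=1$.

Thus (1) holds. If $p\notin P$, then $\tau_p=0$, so $D_p(a)=0$ for all $a\in A$. The passes together use at most $2^d+O(n^32^{d-6h})=(1+O(n^{-3}))2^d$ gates. The claim follows from $B=n\log3-O(\log n)$.

(Case b, MCT): Put $d=4h$ and $B=M-2d$. One pass, with $P=\{1,\dots,B\}$, writes all rows. Let

$$\varphi_p(a)=(a,\ \bar a,\ 1^B\oplus e_p),$$

where $\bar a$ is the complement of $a$. For each $a$, use a gate $G_a$ with target $t$ and positive controls on

- the flags;
- the $d$ lines on which $(a,\bar a)$ is 1;
- the $q$th of the last $B$ lines, for each $q$ with $D_q(a)=0$.

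At the slot of $(p,a')$, the second group of controls is satisfied exactly when $a'=a$. The third group is satisfied exactly when $D_p(a)=1$. Hence (1) holds. The cost is $2^d+O(n^3)=(1+O(1/n))2^d$, and $B=n-O(\log n)$.

(Case c, $\mathrm{MCT}_c$): Put

$$d=(c+1)h,\quad s=h^2,\quad\lambda=\lfloor\log(n/(2cs))\rfloor,\quad B=cs\lambda .$$

Again one pass, with $P=\{1,\dots,B\}$, writes all rows. Index the pages by triples $(i,j,l)$ with $1\le i\le s$, $1\le j\le c$ and $1\le l\le\lambda$. Among the work lines, reserve $d$ address lines, a line $r$, and *table lines* $y_{i,j,v}$ for $v\in\{0,1\}^\lambda$. There are $cs2^\lambda\le n/2$ table lines.

The vector $\varphi_{(i,j,l)}(a)$ has $a$ on the address lines, has 0 on $r$ and on the unreserved lines, and has

$$y_{i',j',v}=\begin{cases}0,&i'\ne i,\\1,&i'=i,\ j'\ne j,\\v_l,&i'=i,\ j'=j.\end{cases}$$

Consider the gate with target $r$ and controls $y_{i,1,v^1},\dots,y_{i,c,v^c}$. At the slots of page $(i,j,l)$, it adds $v^j_l$ to $r$. It does nothing at the slots of pages with another first index. Hence $s$ such gates add any prescribed $B$-bit word to $r$, one bit per page.

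The circuit $K$ runs through all addresses $a$. Let $a^-$ denote the preceding address, and take $D(a^-)=0$ at the first step. Each step has two parts.

1. Add $D(a)\oplus D(a^-)$ to $r$, using $s$ gates.
2. Invert $t$ if the flags and $r$ are 1 and the address lines hold $a$. By (F2), this takes $O(h)$ gates.

Finally, $K$ repeats once each gate that has occurred an odd number of times in part 1. There are at most $n^c$ such gates. They restore $r$ on every input, because the table lines keep their values. So $K$ has the form required by Definition 4.

For an input at the slot of $(p,a')$, the line $r$ holds $D_p(a)$ in part 2 of step $a$. The address condition holds only when $a=a'$. This proves (1). The cost is $2^d(s+O(h))+O(n^c+n^3)=(1+O(1/h))s2^d$, and $B/s=c\log n-O(\log\log n)$. □

Fig. 1 assembles these constructions.

```
Input:  A library and an admissible specification F of size n
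Output: An n-line circuit over that library which realizes F

decompose F into 2n-1 single-target gates                    (Lemma 1)
for each of these gates T_f, in circuit order, do
  for each book do
    partition its rows among passes                          (Lemma 6)
    append the circuit UKU of each pass                      (Lemma 3)
  find the points of W where the function written differs from f
  correct them in pairs, leaving at most one                 (Lemma 2b)
let C be the permutation realized so far
if F C^(-1) is odd then
  append a gate with n-1 positive controls and update C
append F C^(-1) as a product of 3-cycles                     (Lemma 2c)
```

Figure 1. The synthesis algorithm

**Example 1:** Consider a small version of Case (a) with one block of three lines and one address bit. Let $E(0)=000$ and $E(1)=111$. This map protects every single line. The template $({*},{*},{*},1,0)$ covers the rows $D(0)=01010$ and $D(1)=00110$. Fig. 2 shows the slots.

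| Page $p$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\varphi_p(0)$ | 100 | **010** | 001 | **000** | not moved |
| $\varphi_p(1)$ | 011 | 101 | **110** | **111** | not moved |

Figure 2. The slots of Example 1, in bold where $t$ must be inverted

Here $S(0)=\{2\}$, so apart from the flags $G_0$ has the controls $\bar y_1,\bar y_3$. Likewise $S(1)=\{3\}$, so $G_1$ has the controls $y_1,y_2$. Each gate fires exactly at the bold slots of its own row. □

**Theorem 1:** The algorithm realizes every admissible specification with at most $(1+O(\varepsilon))\,n2^n/b$ gates. It is deterministic. It runs in time $2^{4n/3}n^{O(1)}$ for MPMCT and $2^nn^{O(1)}$ for the other libraries.

*Proof:* Fix one gate $T_f$. Cascading gates $T_{g'}$ adds their functions, so by Lemmas 3 and 6 the passes write $f$ correctly outside $W$. There are at most $2^{N-d}/B+1$ books. Their total cost is at most

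$$(1+O(\varepsilon))(2^N+B2^d)/b=(1+O(\varepsilon))2^{n-1}/b .$$

The corrections inside $W$ cost $O(n^2|W|)=O(2^n/n^2)$ gates, which the error term absorbs.

At most one point $x$ remains wrong, so $T_f$ is realized up to at most one transposition. Conjugates of transpositions are transpositions. After the main loop, $FC^{-1}$ is therefore a product of at most $2n-1$ of them.

For $\mathrm{MCT}_c$, both $F$ and $C$ are even, so the conditional step is skipped. For the other libraries, the gate of that step is a transposition and corrects the parity. What remains is an even permutation moving $O(n)$ points. It is a product of $O(n)$ 3-cycles and costs $O(n^3)$ gates. Adding the costs of the $2n-1$ single-target gates gives the stated bound.

We turn to the running time. Since $u\le n/18$ and $\beta\le(n/6)\log3$, both $12^\beta$ and $2^{8u}$ are below $2^n$. The two lists, and the choices made for every $\beta$-bit word, can thus be tabulated in time $2^nn^{O(1)}$. Sorting the rows by type and generating the gates fit within the same bound. So does computing $C$ from the $2n-1$ truth tables actually realized.

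It remains to evaluate on $W$ the sum of the functions $g\circ U$ over all passes. For $x\in W$, the value $g(Ux)$ is 0 if $x$ is a slot of that pass, and is $g(x)$ otherwise. By (1), the slots with $g=1$ can be read from the rows, and there are at most $2^N$ of them over all passes. It therefore suffices to sum the functions $g$.

In Case (a), each gate $G_a$ fires at no more than $2^{6u+O(h)}\le2^{n/3}n^{O(1)}$ points, which we enumerate. In Cases (b) and (c), we have $d=O(\log n)$, so each $g$ expands into $n^{O(1)}$ monomials. We add their coefficients and apply one fast Reed–Muller transform. □

For comparison, [3] states a running time of $O(k2^n)$ for a circuit of $k$ gates. The next section shows that $k=\Omega(2^n)$ for almost all specifications, so that bound is then at least of order $4^n$.

## 5. ANALYTICAL RESULTS

We evaluate the algorithm against lower bounds; no experiments are reported. For MPMCT and MCT, the following theorem is the usual counting argument [9], [12]. For NCT, it raises the constant of [13] from $1/3$ to $1/2$.

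**Theorem 2:** For each library, all but a fraction $2^{-2^n}$ of the admissible specifications require at least $(1-O(\varepsilon))\,n2^n/b$ gates.

*Proof:* There are at least $(2^n)!/2\ge2^{(n-2)2^n}$ admissible specifications. Let $Z(L)$ be the number realized by at most $L$ gates. It suffices to show that $\log Z(L)\le(n-3)2^n$ for some $L=(1-O(\varepsilon))n2^n/b$.

For MPMCT and MCT, this follows from $Z(L)\le(n3^{n-1}+1)^L$ and $Z(L)\le(n2^{n-1}+1)^L$, respectively.

The library $\mathrm{MCT}_c$ has $\Gamma=O(n^{c+1})$ gates, and each shares a line with at most $\Delta=O(n^c)$ of them. In a circuit, define the *level* of a gate as one plus the largest level of an earlier gate sharing a line with it, or 1 if there is none. Sorting the gates by level preserves the function. Gates of one level use disjoint lines, so the function is determined by the sets of gates at the successive levels.

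For circuits with exactly $L$ gates, there are at most $2^L$ sequences of level sizes $m_1,m_2,\dots$. Fix one. The first level can be chosen in at most $\Gamma^n$ ways. Each gate of level $i+1$ shares a line with a gate of level $i$. Given level $i$, the number of choices for level $i+1$ is therefore at most

$$\frac{(m_i\Delta)^{m_{i+1}}}{m_{i+1}!}\le\Delta^{m_{i+1}}\exp(m_i).$$

Multiplying these bounds and summing over circuit sizes gives $Z(L)\le2\Gamma^n(6\Delta)^L$. Thus $\log Z(L)\le L(c\log n+O(1))+O(n\log n)$, which proves the claim. □

Theorems 1 and 2 determine the worst-case gate count as $(1\pm O(\varepsilon))\,n2^n/b$. They also show that the algorithm is within a factor $1+O(\varepsilon)$ of the minimum for almost every admissible specification. Table I compares the bounds.

TABLE I. WORST-CASE GATE COUNTS WITHOUT EXTRA LINES, UP TO FACTORS $1+o(1)$

| Library | Earlier lower bound | Earlier upper bound | This paper (upper and lower) |
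|---|---|---|---|
| MPMCT | $2^n/\log3$ (counting) | $O(2^n)$, from [6], [10], [11] | $2^n/\log3$ |
| MCT | $2^n$ [9] | $48\,n2^n/\log n$, from [13] | $2^n$ |
| NCT | $n2^n/(3\log n)$ [13] | $48\,n2^n/\log n$ [13] | $n2^n/(2\log n)$ |

The MPMCT bound cannot be obtained by mapping $2n-1$ single-target gates through ESOPs, even with exact minimization. Such a circuit is determined by its $2n-1$ targets and a subset of $Q=(2n-1)3^{n-1}$ possible terms. With at most $L=\lfloor\kappa2^n\rfloor$ gates, for fixed $\kappa>0$, the number of functions obtained is at most

$$n^{2n}(3Q/L)^L=2^{(\kappa\log(3/2)+o(1))\,n2^n}.$$

Almost all specifications therefore need at least $(1/\log(3/2)-o(1))2^n\approx1.71\cdot2^n$ gates in that form. This is about 2.7 times the count of Theorem 1.

## 6. CONCLUSIONS

We have given a deterministic synthesis algorithm that needs no extra lines and attains the optimal leading constant for the MPMCT, MCT and NCT libraries. In the library of [3], every specification can be realized with $(1/\log3+o(1))2^n$ gates, which is fewer than the number of rows of its truth table.

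The results are asymptotic. The parameters chosen for MPMCT require $n$ to be in the thousands, and no advantage is claimed on benchmark-sized functions. Reducing this overhead and determining the second-order terms remain open.
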